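\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}_1}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oW}{\overline{W}}
\newcommand{\oz}{\overline{z}}
\newcommand{\omu}{\overline{\mu}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
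\DeclareMathOperator{\Lip}{Lip}

\title[Optimal mean-field rates for leader-follower dynamics]{Optimal mean-field rates for leader-follower dynamics with singular and discontinuous interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the mean-field limit of a system of agents which interact through label-dependent kernels and change label at random. The transition rates may depend on the position, there may be countably many labels, and labels and positions may be correlated at the initial time. As long as the limit density stays bounded, the kernels may have jump discontinuities and a singularity $|z|^{-\gamma}$ of any sub-Coulomb order $\gamma<d-1$, provided that the singular part is attractive, repulsive, or obeys an action-reaction law. For independent initial data, and under a summability condition which is automatic for finitely many labels, the empirical measure converges in the Wasserstein distance at the rate of an independent sample. This rate is optimal. No separation between the agents is needed, and the estimate is uniform over small-scale regularizations of the kernels. We also show that it fails for $\gamma>d/2-1$ if the condition on the singular part is dropped.
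\end{abstract}

\maketitle

\section{Introduction}

Opinion formation, swarming and crowd motion are commonly described by large systems of ordinary differential equations, one for each agent. When the number $N$ of agents grows, one hopes to replace such a system by a single continuity equation for their distribution. For Lipschitz interactions this \emph{mean-field limit} is classical \cite{Dob,Szn}.

In many applications the agents also have a role, such as follower or leader, which changes over time. If $U$ is the set of roles, or \emph{labels}, and $\mu^u_t$ is the distribution in $\R^d$ of the agents with label $u$, the macroscopic model is
\begin{equation}\label{eq:macro}
\begin{aligned}
\partial_t\mu^u_t&=-\diver\big(v[\mu_t]\mu^u_t\big)+\sum_{w\in U}\big(\alpha_{wu}(x,\mu_t)\mu^w_t-\alpha_{uw}(x,\mu_t)\mu^u_t\big),\\
v[\mu]&:=\sum_{u\in U}K^u*\mu^u .
\end{aligned}
\end{equation}
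Its microscopic counterpart consists of positions $X^i_t$ and labels $Y^i_t$, with empirical measure $\mu^N_t=\frac1N\sum_i\delta_{(X^i_t,Y^i_t)}$, evolving by
\begin{equation}\label{eq:micro}
\dot X^i_t=\frac1N\sum_{j=1}^NK^{Y^j_t}(X^i_t-X^j_t),\qquad Y^i_t:\ u\to w\ \text{ at rate }\alpha_{uw}(X^i_t,\mu^N_t).
\end{equation}

Albi, Bongini, Rossi and Solombrino \cite[Theorem 4.7]{ABRS} derived \eqref{eq:macro} from a variant of \eqref{eq:micro}. They consider two labels, Lipschitz kernels, rates which do not depend on $x$, and initial data in which label and position are independent. Their proof gives the rate $N^{-1/(4d)}$ in the Wasserstein distance $\W$. They leave position-dependent rates open and conjecture that countably many labels can be allowed. Their simulations suggest a third question, since they use the discontinuous Hegselmann--Krause kernel and slightly regularized inverse powers. Morandotti and Solombrino \cite{MS} later treated position-dependent rates, for Lipschitz coefficients and for deterministic agents which carry a probability distribution on a compact set of labels. Quantitative results with random changes of type are available in the presence of diffusion \cite{LLN,CC}, and singular Coulomb flows with deterministically varying weights are studied in \cite{BCJ}.

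Without diffusion, singular kernels are delicate even for a single label. Suppose that $|K(z)|+|z||\nabla K(z)|\lesssim|z|^{-\gamma}$ and that the initial positions are independent. The method of Hauray \cite{Hau,CCH} gives propagation of chaos for $\gamma<d/2-1$. H\"ofer and Schubert \cite{HS} reach $\gamma<(d-1)/2$ if $d\ge3$, and $\gamma<1/3$ if $d=2$, for non-attractive kernels. The duality method of \cite{BDJ} concerns square-integrable kernels. The modulated energy \cite{Ser,NRS} goes beyond the Coulomb exponent $\gamma=d-1$, but needs a repulsive potential of Riesz type. Recently Nguyen and Serfaty \cite{NS} treated almost odd kernels of either sign for all $\gamma<d-1$, for smooth limit solutions and well-prepared particles. For $d\ge3$, their Theorem 2 assumes a bound on a singular sum over neighbouring particles. An independent sample typically violates this bound, because its closest pair is at distance about $N^{-2/d}$.

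The aim of this paper is to prove that
\begin{equation}\label{eq:tau}
\E\Big[1\wedge\sup_{t\le T}\W(\mu^N_t,\mu_t)\Big]\le C\tau_N,\qquad
\tau_N:=\begin{cases}N^{-1/2}&d=1,\\ \sqrt{\log(1+N)/N}&d=2,\\ N^{-1/d}&d\ge3,\end{cases}
\end{equation}
for independent initial data, position-dependent rates, and kernels with both jumps and a singularity of any order $\gamma<d-1$ (Theorem \ref{th:main}). The limit solution only needs compact support and a bounded density, and no density is needed for Lipschitz kernels. The singular parts are assumed to be all attractive, all repulsive, or positive multiples of one odd kernel. They may also be arbitrary if they are cut off at the length $N^{-1/(1+\gamma)}$, which is far below the typical distance between agents. The rate $\tau_N$ is optimal. For infinitely many labels we need a summability condition. For locally bounded kernels convergence holds without it, which confirms the conjecture of \cite{ABRS} on well-posedness and the mean-field limit, for bounded total rates. To our knowledge, propagation of chaos for all odd kernels with $\gamma<d-1$ and independent data is new for $d\geq 3$ even when there is one label.

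The proof does not try to keep the agents apart. Beyond the distance $r_N=N^{-1/(1+\gamma)}$ the interaction is a small perturbation of the mean field. Below that distance we do not estimate it at all. We show instead that the structural condition prevents a group of $n$ agents from propelling itself by more than $Cnr_N$ between changes of label, and that the groups which form are small. Several ingredients come from earlier work. The coupling with independent processes through common Poisson measures is that of \cite{Szn,Gra}, and for Lipschitz kernels little else is needed. The comparison of trajectories in the maximum norm follows \cite{Hau,LP}, and jumps of the kernel are handled by thickening the discontinuity set, as in \cite{CCHS,CS}. The principle that a conserved barycentre confines a cluster, whatever the singularity, is known for point vortices \cite[Chapter 4]{MP}, \cite{GC,DG}. Lemma \ref{le:cluster} is a version of it with a bound linear in the size of the cluster, which also covers forces with no conservation law.

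Two limitations should be noted. The structural condition cannot simply be deleted once $\gamma>d/2-1$ (Proposition \ref{p:counter}). The Coulomb exponent is covered for $d=1$, where the kernel is a jump, but not for $d\ge2$, where a bounded density no longer generates a Lipschitz velocity field.

Section \ref{sec:prel} collects the probabilistic tools. Section \ref{sec:wp} states the assumptions and proves that \eqref{eq:macro} is well posed. The mean-field limit is established in Section \ref{sec:mf}, and Section \ref{sec:ex} discusses applications and optimality. Appendix \ref{sec:app} proves two estimates on independent processes.

\section{Preliminaries}\label{sec:prel}

The set $U$ is finite or countable, and $\R^d\times U$ carries the distance $|x-x'|+\one_{u\ne u'}$. We identify a probability measure $\mu$ on $\R^d\times U$ with the family $(\mu^u)_{u\in U}$. We write $|\mu^u|$ for the mass of $\mu^u$ and $\nu=\sum_u\mu^u$ for the spatial marginal. The closed ball of radius $R$ about the origin is $B_R$, while $B(z,\delta)$ is an open ball. The set $\PP_R$ consists of the probability measures concentrated on $B_R\times U$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable.

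\subsection{The Wasserstein distance}
We use the Kantorovich duality formula $\W(\mu,\mu')=\sup\{\int f\,d(\mu-\mu'):\Lip f\le1\}$. If $\nu$ is any probability measure on $B_R$ and $\nu^n$ is the empirical measure of $n$ independent samples of $\nu$, then
\begin{equation}\label{eq:AKT}
\E\,\W(\nu^n,\nu)\le C_{R,d}\,\tau_n .
\end{equation}
For the uniform measure on a cube the reverse inequality holds with another constant. See \cite{AKT,BL}.

\subsection{Concentration inequalities}
We need four standard facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} \emph{Bernstein's inequality} \cite[Chapter 2]{BLM}. If $\zeta_1,\dots,\zeta_N$ are independent and centred, with $|\zeta_j|\le H$ and $\E\zeta_j^2\le V$, then $|\frac1N\sum_j\zeta_j|\le\sqrt{2Va/N}+Ha/N$ with probability at least $1-2e^{-a}$.
\item\label{P2} \emph{Bounded differences} \cite[Theorem 6.2]{BLM}. If a function $Z$ of $N$ independent variables changes by at most $H/N$ when one variable is changed, then $\|Z-\E Z\|_p\le C_pHN^{-1/2}$.
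\item\label{P3} \emph{Bracketing} \cite[Corollary 19.35]{vdV}. Let $\mathcal G$ be a class of measurable functions bounded by $H$. Suppose that, for each $\epsilon\in(0,1]$, it is covered by at most $H\epsilon^{-k}$ sets $\{g:g_-\le g\le g_+\}$ with $\|g_+-g_-\|_{L^2(\mu)}\le\epsilon$. Then the empirical measure $\omu^N$ of $N$ independent samples of $\mu$ satisfies $\E\sup_{g\in\mathcal G}|\int g\,d(\omu^N-\mu)|\le C_{H,k}N^{-1/2}$.
\item\label{P4} \emph{Counting processes.} Let $Z$ be a nondecreasing pure jump process with $Z_0=0$, jumps at most $H$, and continuous compensator $A$. Then $\Pb(\sup_t(Z_t-2A_t)>aH)\le e^{-a}$. Indeed, $\exp((Z-2A)/H)$ is a supermartingale, because $e^x-1\le2x$ on $[0,1]$.
\end{enumerate}

\section{Well-posedness of the macroscopic dynamics}\label{sec:wp}

\subsection{Main assumptions}
We write $K^u=G^u+S^u$, where $G^u$ may be discontinuous and $S^u$ may be singular at the origin. The oscillation of the first part is measured by the lower semicontinuous function
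\[
\omega_\delta(z):=\sup_{u\in U}\ \sup_{z',z''\in B(z,\delta)}|G^u(z')-G^u(z'')|.
\]
The following assumptions are in force throughout. The constants $L_R$ may depend on $R$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The rates satisfy $\alpha_{uw}\ge0$, $\alpha_{uu}=0$ and $\sum_w\alpha_{uw}\le\Lambda$. For $u\in U$, $x,x'\in B_R$ and $\mu,\mu'\in\PP_R$,
\[
\sum_w|\alpha_{uw}(x,\mu)-\alpha_{uw}(x',\mu')|\le L_R\big(|x-x'|+\W(\mu,\mu')\big).
\]
\item\label{A2} The $G^u$ are Borel, $|G^u|\le L_R$ on $B_R$, and $\int_{B_R}\omega_\delta(z)\,dz\le L_R\delta$ for $0<\delta\le1$.
\item\label{A3} One of two cases holds. In the \emph{bounded case}, $S^u=0$ and we put $\gamma=0$. In the \emph{singular case}, $d\ge2$, $0<\gamma<d-1$, $S^u\in C^1(\R^d\setminus\{0\})$, $S^u(0)=0$, and
\begin{equation}\label{eq:S}
|S^u(z)|+|z||\nabla S^u(z)|\le L_S|z|^{-\gamma}\qquad(z\ne0).
\end{equation}
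\end{enumerate}
We speak of the \emph{Lipschitz case} if, in the bounded case, the $G^u$ are equi-Lipschitz on bounded sets.

\begin{definition}
A \emph{regular solution} on $[0,T]$ is a weakly continuous curve $\mu:[0,T]\to\PP_R$, for some $R\ge1$, which solves \eqref{eq:macro} in the sense of distributions and satisfies $\sup_{t\le T}\|\nu_t\|_{L^\infty}<\infty$. In the Lipschitz case the last requirement is dropped.
\end{definition}

For a regular solution, $x\in B_{R+1}$ and $\delta\le1$ we have
\begin{equation}\label{eq:int}
\int\omega_\delta(x-y)\,d\nu_t(y)\le C_0\delta,\qquad \int|x-y|^{-\gamma-1}\,d\nu_t(y)\le C_0,
\end{equation}
the second bound being asserted in the singular case only. Moreover, for $z,z'\neq0$,
\begin{equation}\label{eq:Slip}
|S^u(z)-S^u(z')|\le C|z-z'|\big(|z|^{-\gamma-1}+|z'|^{-\gamma-1}\big).
\end{equation}
This follows from the gradient bound if $2|z-z'|\le\max(|z|,|z'|)$, and from the size bound otherwise. Hence $v_t:=v[\mu_t]$ is bounded and Lipschitz on $B_{R+1}$, uniformly in $t$.

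Let $\Phi_t$ be the flow of $v_t$, after a cut-off outside $B_R$. It is uniformly bi-Lipschitz. Summing \eqref{eq:macro} over $u$ gives $\nu_t=\Phi_t\#\nu_0$. For $x\in\supp\nu_0$ define a generator on $\ell^\infty(U)$ by
\[
(Q_t(x)f)(u):=\sum_w\alpha_{uw}(\Phi_t(x),\mu_t)\big(f(w)-f(u)\big).
\]
It has norm at most $2\Lambda$ and is Lipschitz in $x$ in the operator norm. By Duhamel's formula, the measures $\Phi_t^{-1}\#\mu^u_t$ solve the linear forward equation with generator $Q_t$. That equation has only one solution, by Gronwall's lemma in total variation. Writing $\mu_0^u=\pi_0(\cdot,u)\nu_0$, we obtain
\begin{equation}\label{eq:lagr}
\mu^u_t=\Phi_t\#\big(\pi_t(\cdot,u)\nu_0\big),\qquad \partial_t\pi_t(x)=\pi_t(x)Q_t(x).
\end{equation}

\subsection{Existence and uniqueness}

\begin{proposition}\label{p:wp}
Let $\nu_0$ have compact support and, except in the Lipschitz case, a bounded density. Then a regular solution with datum $\mu_0$ exists for some $T>0$, and regular solutions are unique. The solution exists for every $T$ if $|G^u(z)|\le C(1+|z|)$ and either we are in the Lipschitz case or $\diver K^u\ge-C$ in distributions, with $C$ independent of $u$.
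\end{proposition}

\begin{proof}
Consider the pairs $(\Phi,\pi):[0,T]\times\supp\nu_0\to\R^d\times\PP(U)$ which are continuous in $t$, Borel in $x$, and satisfy $|\Phi_t-\mathrm{id}|\le1$ and $\Lip(\Phi_t-\mathrm{id})\le1/2$. They form a complete metric space $\mathcal X$ for the distance $\sup_{t,x}(|\Phi-\Phi'|+\|\pi-\pi'\|_{\ell^1})$. Each pair defines $\mu_t$ through the first formula in \eqref{eq:lagr}, and then $Q_t$. If $\nu_0$ has a bounded density, then $\|\nu_t\|_{L^\infty}\le2^d\|\nu_0\|_{L^\infty}$. Thus \eqref{eq:int} holds uniformly on $\mathcal X$ in all cases. For small $T$, the formulas
\[
\widetilde\Phi_t=\mathrm{id}+\int_0^tv[\mu_s]\circ\Phi_s\,ds,\qquad
\widetilde\pi_t=e^{-\Lambda t}\pi_0+\int_0^te^{-\Lambda(t-s)}\pi_s(\Lambda+Q_s)\,ds
\]
therefore map $\mathcal X$ into itself.

Take two pairs at distance $\delta$. Their measures satisfy $\W(\mu_s,\mu_s')\le\delta$. In the expression
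\[
v[\mu_s](\Phi_s(x))=\sum_u\int K^u(\Phi_s(x)-\Phi_s(y))\,\pi_s(y,u)\,d\nu_0(y)
\]
the argument of $K^u$ changes by at most $2\delta$. By \eqref{eq:int} and \eqref{eq:Slip}, the expression changes by at most $C\delta$. Together with \ref{A1}, this shows that the map is a contraction for small $T$. Its fixed point yields a regular solution. Conversely, by \eqref{eq:lagr}, every regular solution comes from the fixed point for a short time. Restarting the argument gives uniqueness.

The existence time depends only on the radius of the support and on the density bound. If $\diver K^u\ge-C$, then $\diver v_t\ge-C$, and so $\|\nu_t\|_{L^\infty}\le e^{Ct}\|\nu_0\|_{L^\infty}$. Under the linear growth condition, Gronwall's lemma then bounds the radius of the support on bounded time intervals, as it does in the Lipschitz case. This proves the last assertion.
\end{proof}

\section{Mean-field derivation from the particle system}\label{sec:mf}

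Fix a regular solution $\mu$ on $[0,T]$ and set
\[
r_N:=N^{-1/(1+\gamma)},\qquad h_N:=N^{-1/d}.
\]
Constants $C$ may depend on $p$, $T$, the solution and the constants in the assumptions. They never depend on $N$ or on the choice of the particle dynamics below.

\subsection{The stochastic processes}
System \eqref{eq:micro} need not have a unique classical solution, since agents may collide or slide along a discontinuity. We therefore work with a class of processes which allows for different ways of resolving these events.

On a filtered probability space, let $(X^i_0,Y^i_0)$, $i=1,\dots,N$, be independent $\mathcal F_0$-measurable variables with law $\mu_0$. Let $\Pi^1,\dots,\Pi^N$ be independent $(\mathcal F_t)$-Poisson measures on $(0,\infty)\times U\times(0,\infty)$, whose intensity is the product of Lebesgue, counting and Lebesgue measure. We write $z_{ij}=X^i_t-X^j_t$.

\begin{definition}\label{def:adm}
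An adapted process $(X^i_t,Y^i_t)_{i\le N,\,t\le T}$ with these initial values is an \emph{admissible dynamics} if the following holds almost surely.
\begin{enumerate}
\item The label $Y^i$ is right-continuous. It jumps, to the value $w$, exactly at those atoms $(t,w,\zeta)$ of $\Pi^i$ for which $\zeta\le\alpha_{Y^i_{t-}w}(X^i_t,\mu^N_{t-})$.
\item The position $X^i$ is absolutely continuous, and $\dot X^i_t=\frac1N\sum_j(G_{ij}+S_{ij})$ for a.e.\ $t$. Here $G_{ij}$ belongs to the closed convex hull of $G^{Y^j_t}(B(z_{ij},r_N))$.
\item In the bounded case $S_{ij}=0$. In the singular case $S_{ij}=S^{Y^j_t}(z_{ij})$ if $|z_{ij}|>r_N$, and the terms with $|z_{ij}|\le r_N$ obey one of the following rules, the same for all $i,j,t$:
\begin{enumerate}
\item \emph{attraction:} $S_{ij}$ is a nonpositive multiple of $z_{ij}$;
\item \emph{repulsion:} $S_{ij}$ is a nonnegative multiple of $z_{ij}$;
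\item \emph{action-reaction:} $c_{Y^i_t}S_{ij}=-c_{Y^j_t}S_{ji}$, for fixed weights $c_u\in[c_*,1]$ with $c_*>0$;
\item \emph{cut-off:} $|S_{ij}|\le L_S'r_N^{-\gamma}$, for a fixed constant $L_S'$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{remark}
Rules (a)--(c) impose no bound on the size of $S_{ij}$. Suppose that $S^u(z)=-k^u(z)z$ for all $u$, or $S^u(z)=k^u(z)z$ for all $u$, with $k^u\ge0$, or that $S^u=c_uS$ with $S$ odd. Then every adapted Carath\'eodory solution of \eqref{eq:micro} is admissible. In the bounded case, so is every adapted Filippov solution.

One may also mollify $G^u$, and multiply $S^u$ by a radial cut-off vanishing near the origin, at any length $0<\ell\le r_N$. If the $G^u$ grow at most linearly, the resulting system has a unique solution, constructed from one jump to the next. It is admissible however small $\ell$ is. For $\ell=r_N$ it satisfies (d), with no condition on $S^u$ other than \eqref{eq:S}.
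\end{remark}

We compare an admissible dynamics with independent processes. Put $\oX^i_t=\Phi_t(X^i_0)$ and $\oz_{ij}=\oX^i_t-\oX^j_t$. Let $\oY^i$ start at $Y^i_0$ and jump according to the same measure $\Pi^i$, with rates $\alpha_{uw}(\oX^i_t,\mu_t)$. By \eqref{eq:lagr}, the pairs $(\oX^i_t,\oY^i_t)$ are independent with law $\mu_t$. Denote their empirical measure by $\omu^N_t$, and set
\[
\oW:=\sup_{t\le T}\W(\omu^N_t,\mu_t),\qquad \varepsilon_N:=\tau_N+\E\,\W(\omu^N_T,\mu_T).
\]
The next two lemmas concern only these processes and are proved in Appendix \ref{sec:app}.

\begin{lemma}\label{le:sample}
We have $\varepsilon_N\to0$, and $\|\oW\|_p\le C\varepsilon_N$ for every $1\le p<\infty$. Moreover, $\varepsilon_N\le C\tau_N$ if
\begin{equation}\label{eq:sum}
\sum_{u\in U}|\mu^u_T|^{1/2}<\infty .
\end{equation}
\end{lemma}

\begin{lemma}\label{le:field}
Let $\Delta_t$ be the least nonnegative number such that, for all $i$ and all $\delta=2^k\tau_N\le1$ with $k=0,1,2,\dots$,
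\begin{gather}
\Big|\frac1N\sum_j\Big(G^{\oY^j_t}(\oz_{ij})+S^{\oY^j_t}(\oz_{ij})\one_{|\oz_{ij}|>h_N}\Big)-v_t(\oX^i_t)\Big|\le\Delta_t,\label{eq:D1}\\
\frac1N\sum_j\omega_\delta(\oz_{ij})\le2C_0\delta+\Delta_t.\label{eq:D2}
\end{gather}
Then $\sup_{t\le T}\|\Delta_t\|_p\le C\tau_N$ for every $1\le p<\infty$.
\end{lemma}

\subsection{The mean-field limit}
We can now state the main result.

\begin{theorem}\label{th:main}
Assume \ref{A1}--\ref{A3}, let $\mu$ be a regular solution on $[0,T]$, and let $1\le p<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{eq:sum} holds, in particular if $U$ is finite, then for every $N$ and every admissible dynamics
\[
\Big\|1\wedge\sup_{t\le T}\W(\mu^N_t,\mu_t)\Big\|_p\le C\tau_N .
\]
\item In the bounded case, without assuming \eqref{eq:sum}, the same estimate holds with $\varepsilon_N$ in place of $\tau_N$, and $\varepsilon_N\to0$.
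\end{enumerate}
\end{theorem}

The theorem rests on an estimate for individual trajectories. Define
\[
\xi(t):=\max_i\sup_{s\le t}|X^i_s-\oX^i_s|,\qquad T_i:=\inf\{t:Y^i_t\ne\oY^i_t\}.
\]

\begin{lemma}[Propagation of chaos]\label{le:chaos}
Under the hypotheses of either part of Theorem \ref{th:main},
\[
\Big\|1\wedge\Big(\xi(T)+\frac1N\#\{i:T_i\le T\}\Big)\Big\|_p\le C\varepsilon_N .
\]
\end{lemma}

Before proving the lemma, we deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{th:main}]
Matching each agent with its independent counterpart gives
\begin{equation}\label{eq:tri}
\W(\mu^N_t,\mu_t)\le\xi(t)+\frac1N\#\{i:T_i\le t\}+\oW .
\end{equation}
Both assertions now follow from Lemmas \ref{le:sample} and \ref{le:chaos}.
\end{proof}

\subsection{Motion of an isolated cluster}
The following deterministic lemma takes the place of a lower bound on the distances between agents.

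\begin{lemma}\label{le:cluster}
Let $r>0$, $0<c_*\le1$, and let $x_1,\dots,x_n:[t_0,t_1]\to\R^d$ be absolutely continuous. Suppose that, almost everywhere,
\[
\dot x_j=b_j+\sum_{k=1}^nf_{jk},\qquad |b_j|\le b\in L^1(t_0,t_1),\qquad f_{jk}=0\ \text{ if }|x_j-x_k|>r.
\]
Suppose also that one of the following holds for all $j,k$ and a.e.\ $t$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f_{jk}$ is a nonpositive multiple of $x_j-x_k$;
\item $f_{jk}$ is a nonnegative multiple of $x_j-x_k$;
\item $c_jf_{jk}=-c_kf_{kj}$, with constants $c_j\in[c_*,1]$.
\end{enumerate}
Then
\[
\max_j|x_j(t_1)|\le\max_j|x_j(t_0)|+\int_{t_0}^{t_1}b\,dt+\frac{2nr}{c_*}.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $\nn$ and put $y_j(t)=\nn\cdot x_j(t)-\int_{t_0}^tb$. Then $\dot y_j\le\sum_k\nn\cdot f_{jk}$, and $f_{jk}=0$ whenever $|y_j-y_k|>r$. Since $\nn$ is arbitrary, it suffices to find a nonincreasing function $\Psi$ with
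\[
\max_jy_j\le\Psi\le\max_jy_j+2nr/c_* .
\]
In each case $\Psi$ is obtained from finitely many absolutely continuous functions by taking maxima and minima, and the two bounds are immediate from its definition. For a.e.\ $t$, its derivative equals that of any of these functions which coincides with $\Psi$ at $t$. Below, $J$ ranges over the nonempty subsets of $\{1,\dots,n\}$.

\emph{Case} (a). Take $\Psi=\max_jy_j$. If $j$ attains the maximum, then $\nn\cdot f_{jk}\le0$ for all $k$. Hence $\dot\Psi\le0$.

\emph{Case} (b). Take $\Psi=\max_J(\min_{j\in J}y_j+2r\,\#J)$. Let $J$ attain the maximum and let $j\in J$ attain the minimum. Every $k\notin J$ has $y_k\le y_j-2r$, since otherwise $J\cup\{k\}$ would give a larger value. Thus $f_{jk}=0$ for such $k$. For $k\in J$ we have $y_k\ge y_j$, so $\nn\cdot f_{jk}\le0$. Hence $\dot\Psi=\dot y_j\le0$.

\emph{Case} (c). Put $\lambda=r/c_*$, $c_J=\sum_{j\in J}c_j$ and $y_J=c_J^{-1}\sum_{j\in J}c_jy_j$. Take $\Psi=\max_J(y_J+\lambda c_J)$, and let $J$ attain the maximum. Comparison with $J\cup\{k\}$, for $k\notin J$, gives
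\[
\frac{c_k(y_k-y_J)}{c_J+c_k}+\lambda c_k\le0,\qquad\text{that is,}\qquad y_k\le y_J-\lambda(c_J+c_k).
\]
Comparison with $J\setminus\{j\}$, for $j\in J$, gives in the same way $y_j\ge y_J-\lambda(c_J-c_j)$. This inequality also holds when $J=\{j\}$. Therefore $y_j-y_k\ge\lambda(c_j+c_k)\ge2r$, and $J$ does not interact with its complement. By antisymmetry,
\[
c_J\dot\Psi=c_J\dot y_J\le\sum_{j,k\in J}c_j\,\nn\cdot f_{jk}=0.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{le:chaos}}
Because of the truncation at $1$, we may assume that $N$ is large. Write $r,h,\tau$ for $r_N,h_N,\tau_N$. In both cases of \ref{A3},
\begin{equation}\label{eq:scales}
r\le h\le\tau,\qquad r^{-\gamma}/N=r,\qquad h^{d-\gamma}\log N\le C\tau .
\end{equation}
In the bounded case put $\eta_*=1/8$. In the singular case put
\[
\theta:=\frac1{2d}\Big(\frac1{1+\gamma}-\frac1d\Big)>0,\qquad\eta_*:=N^\theta h,\qquad m:=N^{d\theta}.
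\]
Then $N\eta_*^d=m$ and $m^2r=h$. For large $N$ we have $\tau\le\eta_*\le1/8$ in both cases.

We measure the disagreement of the labels by
\[
\beta(t):=\max_i\frac1N\sum_j\kappa_{ij}\one_{T_j\le t},\qquad\kappa_{ij}:=\big(h+|X^i_0-X^j_0|\big)^{-\gamma}.
\]
Since $\kappa_{ij}\ge(1+2R)^{-\gamma}$, we have $\frac1N\#\{j:T_j\le t\}\le C\beta(t)$. The labels $Y^j$ and $\oY^j$ first differ when an atom of $\Pi^j$ makes exactly one of them jump. Hence $\one_{T_j\le t}$ has intensity
\[
\lambda_j(t)=\one_{t\le T_j}\sum_w\big|\alpha_{Y^j_{t-}w}(X^j_t,\mu^N_{t-})-\alpha_{Y^j_{t-}w}(\oX^j_t,\mu_t)\big|.
\]
In the singular case we also need the sets of potential neighbours
\[
J_i:=\Big\{j:\min_{t\le T}|\oz_{ij}(t)|\le8\eta_*\Big\}.
\]
Both $\kappa_{ij}$ and $J_i$ are $\mathcal F_0$-measurable.

\medskip\noindent\textbf{Step 1: a good event.}
We claim that there is an event $\Omega_N$, of probability at least $1-N^{-p}$, on which
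\begin{equation}\label{eq:g1}
\beta(t)\le C\tau+C\int_0^t\max_j\lambda_j(s)\,ds\qquad(t\le T),
\end{equation}
and on which, in the singular case, for all $i$ and $t\le T$,
\begin{gather}
\frac1N\sum_j(h+|\oz_{ij}(t)|)^{-\gamma-1}\le C,\label{eq:g2}\\
\#J_i+\#\{\text{jumps in $[0,T]$ of the labels }Y^j,\ j\in J_i\}\le Cm.\label{eq:g3}
\end{gather}
We use \ref{P1} and \ref{P4} with $a=(p+2)\log N$, at most $CN\log N$ times in total.

Consider first the singular case. Conditionally on $X^i_0$, \ref{P1} and the density bound give
\[
\#\{j:|X^i_0-X^j_0|\le\rho\}\le C(N\rho^d+\log N)
\]
for all $i$ and all $\rho=2^kh\le4R$, $k\geq0$. Since $\Phi_t$ is bi-Lipschitz, this yields $\#J_i\le Cm$. It also bounds the left side of \eqref{eq:g2} by
\[
C\sum_{\rho=2^kh\le4R}\rho^{-\gamma-1}(\rho^d+h^d\log N)\le C(1+h^{d-1-\gamma}\log N)\le C.
\]
The number of jumps in \eqref{eq:g3} has compensator at most $\Lambda T\#J_i$, so \ref{P4} gives \eqref{eq:g3}.

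We now have $\frac1N\sum_j\kappa_{ij}\le C$, by \eqref{eq:g2} in the singular case and trivially in the bounded case. The process $\frac1N\sum_j\kappa_{ij}\one_{T_j\le t}$ has jumps at most $h^{d-\gamma}$. Thus \ref{P4} and \eqref{eq:scales} give \eqref{eq:g1}.

From now on we argue pathwise on $\Omega_N$. As long as $\xi(t)\le\eta_*$, all agents lie in $B_{R+1}$. Then \ref{A1}, \eqref{eq:tri} and \eqref{eq:g1} imply
\begin{equation}\label{eq:beta}
\beta(t)\le C\tau+C\int_0^t(\xi+\beta+\oW)\,ds.
\end{equation}

\medskip\noindent\textbf{Step 2: the velocity, apart from close encounters.}
Put $f_{ij}=\frac1NS_{ij}\one_{|z_{ij}|\le r}$ under rules (a)--(c). Put $f_{ij}=0$ under rule (d) and in the bounded case. We claim that, for a.e.\ $t$ with $\xi(t)\le\eta_*$,
\begin{equation}\label{eq:vel}
\dot X^i_t=v_t(\oX^i_t)+e_i+\sum_jf_{ij},\qquad|e_i|\le C\big(\xi(t)+\tau+\beta(t)+\Delta_t\big).
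\end{equation}
We compare the velocity term by term with the sum in \eqref{eq:D1}. Let $\eta=\xi(t)+\tau\le2\eta_*$, and choose $\delta=2^k\tau\in[2\eta,4\eta)$. Since $|z_{ij}-\oz_{ij}|\le2\xi(t)$, we have $B(z_{ij},r)\subset B(\oz_{ij},\delta)$. Therefore
\[
|G_{ij}-G^{\oY^j_t}(\oz_{ij})|\le\omega_\delta(\oz_{ij})+C\one_{T_j\le t}.
\]
By \eqref{eq:D2}, the average over $j$ is at most $C(\eta+\beta+\Delta_t)$. This proves the claim in the bounded case.

In the singular case, consider first the indices with $|\oz_{ij}|>4\eta$. For these, $|\oz_{ij}|>h$ and $|z_{ij}|\ge|\oz_{ij}|/2>r$. By \eqref{eq:S}, \eqref{eq:Slip} and the bi-Lipschitz property of $\Phi_t$,
\[
|S_{ij}-S^{\oY^j_t}(\oz_{ij})|\le C\eta\,(h+|\oz_{ij}|)^{-\gamma-1}+C\kappa_{ij}\one_{T_j\le t}.
\]
By \eqref{eq:g2}, these indices contribute at most $C(\eta+\beta)$ to $e_i$. All the remaining indices belong to $J_i$. For each of them, both $S_{ij}-Nf_{ij}$ and $S^{\oY^j_t}(\oz_{ij})\one_{|\oz_{ij}|>h}$ are bounded by $Cr^{-\gamma}$. They contribute at most $Cmr^{-\gamma}/N=Cmr\le C\tau$. This proves \eqref{eq:vel}.

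\medskip\noindent\textbf{Step 3: close encounters.}
Assume one of the rules (a)--(c). For each $i$ we construct an increasing family of sets $I_i(t)$. Start from $\{i\}$. Whenever an agent outside the current set is at distance at most $r$ from a member, add it permanently. Agents are added one at a time, and several additions may occur at the same instant. Between additions, $f_{jk}=0$ for $j\in I_i(t)$ and $k\notin I_i(t)$.

Let $T_*$ be the least of three times: $T$, the first time at which $\xi=\eta_*$, and the first time at which some $I_i$ receives an agent not in $J_i$. Define
\[
D(t):=\max_i\ \sup_{s\le t}\ \max_{j\in I_i(s)}|X^j_s-\oX^i_s|\ \ge\ \xi(t).
\]
Fix $i$ and $t<T_*$. Cut $[0,t]$ at the times of additions to $I_i$ and at the jump times of the labels $Y^j$, $j\in J_i$. By \eqref{eq:g3} there are at most $Cm$ pieces. In the interior of each piece, the set $I_i$ and the labels of its members are constant, and $\#I_i\le Cm$. By \eqref{eq:vel}, Lemma \ref{le:cluster} applies on that piece to
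\[
x_j=X^j-\oX^i,\qquad b_j=v_s(\oX^j_s)-v_s(\oX^i_s)+e_j\qquad(j\in I_i).
\]
As $|\oX^j_s-\oX^i_s|\le2D(s)$, we may take $b=C(D+\tau+\beta+\Delta_s)$.

Thus, over each piece, $\max_{j\in I_i}|x_j|$ increases by at most $\int b+Cmr$. Each addition increases it by at most $r$, and before the first addition it starts from $0$. Summing these contributions and using $m^2r=h\le\tau$, we obtain
\begin{equation}\label{eq:Dgr}
D(t)\le C\tau+C\int_0^t(D+\beta+\Delta_s)\,ds\qquad(t<T_*).
\end{equation}

Under rule (d) and in the bounded case, put $D=\xi$ and let $T_*$ be the least of $T$ and the first time at which $\xi=\eta_*$. Then \eqref{eq:Dgr} follows by integrating \eqref{eq:vel}.

\medskip\noindent\textbf{Step 4: conclusion.}
Let $\Xi:=\tau+\oW+\int_0^T\Delta_s\,ds$. By Lemmas \ref{le:sample} and \ref{le:field}, $\|\Xi\|_q\le C_q\varepsilon_N$ for every $q<\infty$. Adding \eqref{eq:beta} and \eqref{eq:Dgr} and applying Gronwall's lemma, we get
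\[
D(t)+\beta(t)\le C_1\Xi\qquad(t<T_*).
\]

Suppose that $C_1\Xi\le\eta_*/2$. We show that $T_*=T$. By continuity, $\xi(T_*)\le\eta_*/2$. Assume that at time $T_*$ some $I_i$ receives an agent outside $J_i$, and let $j$ be the first such agent. At that time, the agent $i$ and all members added before $T_*$ are within $\eta_*/2$ of $\oX^i_{T_*}$. At most $Cm$ additions precede that of $j$. Hence, for large $N$,
\[
|X^j_{T_*}-\oX^i_{T_*}|\le\eta_*/2+Cmr\le\eta_* .
\]
It follows that $|\oz_{ij}(T_*)|\le2\eta_*$, which contradicts $j\notin J_i$. So $T_*=T$. Almost surely no label jumps at time $T$, and therefore $\xi(T)+\beta(T)\le C_1\Xi$.

The norm in Lemma \ref{le:chaos} is consequently at most
\[
C\|\Xi\|_p+\Pb(\Omega_N^c)^{1/p}+\Pb(2C_1\Xi>\eta_*)^{1/p}\le C\varepsilon_N+N^{-1}+\big(2C_1C_q\varepsilon_N/\eta_*\big)^{q/p}.
\]
In the bounded case take $q=p$. In the singular case \eqref{eq:sum} holds, so $\varepsilon_N/\eta_*\le CN^{-\theta/2}$, and we take $q=2p/\theta$. In both cases the right side is at most $C\varepsilon_N$. \qed

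\section{Applications and optimality}\label{sec:ex}

\subsection{The original leader-follower system}
In \cite{ABRS} one has $U=\{F,L\}$, globally Lipschitz kernels, and a product initial law. The rates are independent of $x$ and Lipschitz for the flat distance of each component. That distance is at most $\W(\mu,\mu')$, so \ref{A1} holds. Let $\sigma_t$ and $\sigma^N_t$ denote the label marginals of $\mu_t$ and $\mu^N_t$. The particles of \cite{ABRS} are driven by $\nu^N_t\times\sigma^N_t$ instead of $\mu^N_t$, and our estimate covers them too.

\begin{corollary}
Under hypotheses \textup{(H1)--(H5)} of \cite{ABRS}, the particle system of \cite[Section 4]{ABRS} satisfies, for all $\varepsilon>0$ and $1\le p<\infty$,
\[
\Pb\Big(\sup_{t\le T}\big[\W(\nu^N_t,\nu_t)+\W(\sigma^N_t,\sigma_t)\big]>\varepsilon\Big)\le C(\tau_N/\varepsilon)^p .
\]
\end{corollary}

\begin{proof}
Realize the jumps with the measures $\Pi^i$. By linear growth, all positions stay in a fixed ball. By \cite[Proposition 3.4]{ABRS} we have $\mu_t=\nu_t\times\sigma_t$, so
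\[
\W(\nu^N_t\times\sigma^N_t,\mu_t)\le\W(\nu^N_t,\nu_t)+\W(\sigma^N_t,\sigma_t)\le\W(\mu^N_t,\mu_t)\le\xi+\beta+\oW .
\]
Hence both $|\dot X^i_t-v_t(\oX^i_t)|$ and the intensity of $\one_{T_i\le t}$ are at most $C(\xi+\beta+\oW)$. Inequality \eqref{eq:g1} holds with the same proof, and Gronwall's lemma gives $\xi(T)+\beta(T)\le C(\tau_N+\oW)$ on $\Omega_N$. Outside $\Omega_N$ all these quantities are bounded by a constant. Lemma \ref{le:sample} and Markov's inequality finish the proof.
\end{proof}

\subsection{Examples}

\begin{example}[Consensus]
For finite $U$, the bounded confidence kernels $K^u(z)=-z\one_{|z|\le\rho_u}$ satisfy \ref{A2}. Indeed, $\omega_\delta\le C\delta$ outside finitely many shells of width $2\delta$, and $\omega_\delta\le C$ inside them. Also $\diver K^u\ge-d$. For bounded, compactly supported initial densities, Theorem \ref{th:main} therefore holds for every $T$, with no smoothing of the kernels.
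\end{example}

\begin{example}[Aggregation]
Let the followers repel through $K^F(z)=z|z|^{-1-\gamma}$, with $0<\gamma<d-1$, and let $K^L$ be any locally Lipschitz kernel. Taking $S^F=K^F$ and $S^L=0$, we are in the setting of rule (b). For $d=1$ and finite $U$, all kernels of locally bounded pointwise variation satisfy \ref{A2}. These include the Coulomb kernels $\pm\operatorname{sign}z$.
\end{example}

\begin{example}[Infinite hierarchies]
Let $U=\N$, with transitions only between consecutive labels, and let $\sum_uu^2|\mu^u_0|<\infty$. The number of jumps of $\oY^i$ is dominated by a Poisson variable, so $\sum_uu^2|\mu^u_T|<\infty$. The Cauchy--Schwarz inequality gives \eqref{eq:sum}, and hence the rate $\tau_N$.
\end{example}

\subsection{The rate and the time horizon}
If $\nu_0$ is uniform on a cube, the reverse of \eqref{eq:AKT} shows that $\tau_N$ cannot be improved in Theorem \ref{th:main}. It cannot be improved in Lemma \ref{le:chaos} either, although the error there vanishes at $t=0$. To see this, take the same $\nu_0$ and $K^F=K^L=0$. Start with followers only, and set $\alpha_{FL}(\mu)=1\wedge\W(\nu,\nu_0)$ and $\alpha_{LF}=0$. The limit contains no leaders. In the particle system their expected proportion at time $T$ is
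\[
\E\big[1-\exp\big(-T(1\wedge\W(\nu^N_0,\nu_0))\big)\big]\ge c\tau_N .
\]

The constant must also depend on $T$. Take zero kernels, $\alpha_{FL}=|\mu^L|$, $\alpha_{LF}=|\mu^F|$ and $\mu^F_0=\mu^L_0$. The limit is stationary, while the number of leaders is a birth and death chain which is almost surely absorbed at $0$ or $N$. Hence $\sup_{t\ge0}\Pb(\W(\sigma^N_t,\sigma_t)>1/4)=1$ for every $N$. In particular, the supremum over $t\ge0$ printed in \cite[Theorem 4.7]{ABRS} has to be read over $[0,T]$, as in its proof.

\subsection{The structural condition}
Finally, we show that rules (a)--(d) cannot be replaced by the size bound \eqref{eq:S}.

\begin{proposition}\label{p:counter}
Let $d\ge2$ and $d/2-1<\gamma<d-1$. Consider one label, with $\nu_0$ uniform on $[0,1]^d$. There are smooth kernels $S_N$, vanishing for $|z|\ge r_N$ and satisfying \eqref{eq:S} uniformly in $N$, such that the solution of $\dot X^i=\frac1N\sum_jS_N(X^i-X^j)$ with independent data satisfies
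\[
\liminf_{N\to\infty}\Pb\big(\W(\nu^N_t,\nu_0)\ge1\big)>0\qquad\text{for every }t>0.
\]
\end{proposition}

For $K=0$ the solution of \eqref{eq:macro} is $\nu_t=\nu_0$, and the above dynamics meets every requirement of Definition \ref{def:adm}, in the singular case, except (a)--(d).

\begin{proof}
Fix a unit vector $\nn$ and a smooth function $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Put $\rho=\delta N^{-2/d}$, with $\delta>0$ small, and $\ell=N^{-3/\gamma}$. For large $N$ we have $4\ell<\rho<r_N$. Define
\[
S_N(z)=\Big(1-\chi\Big(\frac{|z|}\rho\Big)\Big)|z|^{-\gamma}\Big(\chi\Big(\frac{2|z|}\ell\Big)\nn-\chi\Big(\frac{|z|}\ell\Big)\frac z{|z|}\Big).
\]
These kernels have the required support and bounds.

For $i<j$, let $A_{ij}$ be the event on which $\rho/4\le|X^i_0-X^j_0|\le\rho/2$, the other agents are more than $\rho$ apart from each other, and they are more than $2\rho$ away from the line $X^i_0+\R\nn$. These events are disjoint, and
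\[
\Pb(A_{ij})\ge c\rho^d\big(1-CN^2\rho^d-CN\rho^{d-1}\big)\ge c\rho^d/2
\]
if $\delta$ is small enough. Their union thus has probability at least $c'\delta^d$.

On $A_{ij}$, consider the motion of the pair $i,j$ alone. Its midpoint moves in the direction $\nn$, and its distance $s$ solves $\dot s=-2\chi(s/\ell)s^{-\gamma}/N$. The two agents stay within $\rho/2$ of the line. So they never interact with the others, which remain at rest, and this is the solution of the full system. The distance $s$ reaches $\ell$ before the time $N\rho^{1+\gamma}$, which tends to $0$ because $\gamma>d/2-1$. Afterwards $s\in[\ell/2,\ell]$, and the midpoint has speed at least $\ell^{-\gamma}/N=N^2$. Testing against $x\mapsto\nn\cdot x$ gives $\W(\nu^N_t,\nu_0)\ge2N(t-o(1))-\sqrt d$.
\end{proof}

In this example two agents escape to a large distance. It rules out convergence in $\W$, but it does not decide whether weak convergence holds without a structural condition.

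\appendix

\section{Estimates for the independent processes}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{le:sample}]
Write $W_t=\W(\omu^N_t,\mu_t)$. The space $B_R\times U$ is separable and bounded, so the law of large numbers for empirical measures gives $\E W_T\to0$. By \ref{P2}, $\|W_T\|_p\le C\varepsilon_N$.

We now control earlier times by the final one. For $x\in\supp\nu_0$, let $P_{t,s}(x)$ be the transition operator on $\ell^\infty(U)$ defined by $\partial_sP_{t,s}=P_{t,s}Q_s$ and $P_{t,t}=\mathrm{Id}$. It is invertible, with $\partial_sP_{t,s}^{-1}=-Q_sP_{t,s}^{-1}$. By Gronwall's lemma, $P_{t,T}(x)^{-1}$ is bounded and Lipschitz in $x$, uniformly in $t$. Let $f$ be $1$-Lipschitz on $B_R\times U$ and vanish at a fixed point, so that $|f|\le2R+1$. The formula
\[
g(\Phi_T(x),\cdot):=P_{t,T}(x)^{-1}f(\Phi_t(x),\cdot)
\]
defines a $C$-Lipschitz function on $\supp\nu_T\times U$. By the Markov property, $\E[g(\oX^i_T,\oY^i_T)\,|\,\mathcal F_t]=f(\oX^i_t,\oY^i_t)$. Hence
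\[
\int f\,d(\omu^N_t-\mu_t)=\E\Big[\int g\,d(\omu^N_T-\mu_T)\,\Big|\,\mathcal F_t\Big]\le C\,\E[W_T\,|\,\mathcal F_t].
\]
Countably many $f$ suffice in the duality formula, so $W_t\le C\,\E[W_T\,|\,\mathcal F_t]$ almost surely. Since $W_t$ is right-continuous, Doob's inequality gives $\|\oW\|_p\le C\varepsilon_N$ for $p>1$, and then also for $p=1$.

For the last assertion put $p_u=|\mu^u_T|$, and let $N_u$ be the number of indices with $\oY^i_T=u$. Compare $\omu^N_T$ and $\mu_T$ with the measure whose components are $(N_u/N)\mu^u_T/p_u$, omitting labels with $p_u=0$. Applying \eqref{eq:AKT} conditionally on the labels, we find
\[
\E W_T\le C\sum_u\E\Big[\frac{N_u}N\tau_{N_u}\Big]+(2R+1)\sum_u\E\Big|\frac{N_u}N-p_u\Big|,
\]
where $N_u\tau_{N_u}$ is read as $0$ if $N_u=0$. Since $\sqrt n\,\tau_n$ is nondecreasing, the first expectation is at most $\tau_N\E\sqrt{N_u/N}\le\tau_N\sqrt{p_u}$. The second is at most $\sqrt{p_u/N}$. Thus \eqref{eq:sum} implies $\E W_T\le C\tau_N$.
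\end{proof}

\begin{proof}[Proof of Lemma \ref{le:field}]
We may assume $N\ge2$, and we treat three contributions separately.

\emph{The kernels $G^u$.} Cover $B_R$ by $C\delta^{-d}$ balls $B(x_k,\delta)$ centred in $B_R$. For $x\in B(x_k,\delta)$, each component of the function $(y,u)\mapsto G^u(x-y)$ lies within $\omega_\delta(x_k-y)$ of the same component of $G^u(x_k-y)$. Since $\omega_\delta$ is locally bounded, \eqref{eq:int} shows that these brackets have size at most $C\sqrt\delta$ in $L^2(\mu_t)$. By \ref{P3} and \ref{P2},
\[
\Big\|\sup_{x\in B_R}\Big|\int G^u(x-y)\,d(\omu^N_t-\mu_t)(y,u)\Big|\Big\|_p\le CN^{-1/2}\le C\tau_N.
\]
The supremum is universally measurable because the integrand is jointly Borel. It controls the part of \eqref{eq:D1} involving $G^u$.

\emph{The kernels $S^u$.} Here $d\ge2$, and we write $h=h_N$. Conditionally on $\oX^i_t$, the terms $S^{\oY^j_t}(\oz_{ij})\one_{|\oz_{ij}|>h}$ with $j\ne i$ are independent and bounded by $Ch^{-\gamma}$. Their second moments are at most
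\[
C\int_{h<|z|\le2R}|z|^{-2\gamma}\,dz\le C(1+h^{d-2\gamma}\log N).
\]
The conditional mean of their sum, divided by $N$, differs from $\sum_uS^u*\mu^u_t(\oX^i_t)$ by at most $C(N^{-1}+h^{d-\gamma})$. Apply \ref{P1} to each component with $a=\log N+a'$, take a union bound over $i$, and integrate in $a'$. The resulting contribution to $\|\Delta_t\|_p$ is at most
\[
C\Big(\sqrt{\log N/N}+h^{d-\gamma}\log N\Big)\le C\tau_N,
\]
since $d\ge2$ and $d-\gamma>1$.

\emph{The oscillations.} Conditionally on $\oX^i_t$, the variables $\omega_\delta(\oz_{ij})$ with $j\ne i$ are independent and bounded. Their means are at most $C_0\delta$ and their variances at most $C\delta$. The term $j=i$ is bounded as well. By \ref{P1} and Young's inequality,
\[
\frac1N\sum_j\omega_\delta(\oz_{ij})\le2C_0\delta+C(1+a)/N
\]
with probability at least $1-2e^{-a}$. There are at most $CN\log N$ pairs $(i,\delta)$. A union bound shows that \eqref{eq:D2} contributes at most $C\log N/N\le C\tau_N$ to $\|\Delta_t\|_p$.
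\end{proof}

\end{document}
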